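\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\field}{{\mathbb K}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kow}{{\varDelta}}
\newcommand{\lr}[1]{{}_{#1}r}
\newcommand{\ot}{\otimes}
\newcommand{\uqg}{{U_q(\mathfrak{g})}}
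\newcommand{\wght}{\mathrm{wt}}
\newcommand{\Z}{{\mathbb Z}}

\title[The bar involution in diagonal type]{The bar involution for quantum symmetric pairs of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the parameters for which a flat quantum symmetric pair coideal subalgebra has a bar involution, in the Drinfeld double of a Nichols algebra with symmetric diagonal braiding. Black nodes are allowed, and the setting includes symmetrizable Kac-Moody algebras, Borcherds algebras, Lie superalgebras and roots of unity. A parameter is constrained if and only if the corresponding pair of generators occurs in a minimal relation of the Nichols algebra. We also show that, if the constraint holds at all nodes, then the bar involution of a standard coideal subalgebra is the restriction of an explicit antilinear involution of the whole double.
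\end{abstract}

\maketitle

\section{Introduction}
Let $\gfrak$ be a symmetrizable Kac-Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. To each Satake diagram $(X,\tau)$ one attaches a family of right coideal subalgebras $B_{\bc,\bs}$ of $\uqg$, following G.~Letzter \cite{Let99}, \cite{Let02} in finite type and S.~Kolb \cite{Kol14} in general. The algebra $B_{\bc,\bs}$ is generated by a Hopf subalgebra $H=\cM_XU^0_\Theta$ and by elements
\begin{align*}
 B_i=F_i+c_iY_iK_i^{-1}+s_iK_i^{-1}\qquad\mbox{for $i\in I\setminus X$,}
\end{align*}
where $Y_i$ is a fixed multiple of the root vector $T_{w_X}(E_{\tau(i)})$. A bar involution for $B_{\bc,\bs}$ is a ring automorphism which agrees with Lusztig's bar involution on $H$ and fixes every $B_i$. The first examples are due to H.~Bao and W.~Wang \cite{BW18a} and to M.~Ehrig and C.~Stroppel \cite{ES18}. They led to canonical bases \cite{BW18b} and to universal K-matrices \cite{BK19} for quantum symmetric pairs.

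Set $\cZ_i=r_{\tau(i)}(Y_i)K_{\tau(i)}K_i^{-1}$, where $r_{\tau(i)}$ is Lusztig's skew derivation, and $q_{ij}=q^{(\alpha_i,\alpha_j)}$. M.~Balagovi\'c and Kolb proved in \cite[Theorem 3.11]{BK15} that a bar involution exists if and only if
\begin{align}\label{eq:cond}
 \overline{c_i\cZ_i}=q_{i\tau(i)}\,c_{\tau(i)}\cZ_{\tau(i)}
\end{align}
holds for all $i\in I\setminus X$ other than isolated nodes fixed by $\tau$. Their proof inspects the defining relations of $B_{\bc,\bs}$. It assumes, for $i=\tau(i)\notin X$, that $a_{ij}\ge -2$ if $j\in X$ and $a_{ij}\ge-3$ if $j\notin X$. A sign in the formula for $\overline{\cZ_i}$ was later determined in \cite{BW21}, and further presentations were found in \cite{CLW21}, \cite{dC19}, \cite{KY21}. Kolb \cite{Kol22} derived the sufficiency of \eqref{eq:cond} in all Kac-Moody types from the quasi K-matrix of A.~Appel and B.~Vlaar \cite{AV22}. Recently Kolb and M.~Yakimov \cite{KY26} gave another proof based on short star products.

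Less is known beyond Kac-Moody algebras. Symmetric pairs for Nichols algebras of diagonal type were introduced in \cite{KY20} for $X=\emptyset$. As remarked in \cite{Kol22}, the quasi K-matrix of that paper yields a bar involution for suitable parameters. For Lie superalgebras there are presentations in quasi-split cases \cite{Chu19}, \cite{CRZ26}, a bar involution in the setting of \cite{Chu19}, and quasi K-matrices in basic types with even black nodes \cite{SW24}.

In the present paper we prove the criterion of Balagovi\'c and Kolb, in both directions, for the Drinfeld double $U$ of any Nichols algebra of diagonal type with $q_{ij}=q_{ji}=\overline{q_{ij}}^{\,-1}$ in characteristic $0$. The set $X$ may be nonempty and may contain odd isotropic nodes, and the root system of $U$ need not be finite. The defining relations of such a Nichols algebra are unknown in general. We use neither explicit relations nor a quasi K-matrix.

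More precisely, there are two main results. The first, Theorem \ref{thm:extension}, shows that the bar involution comes from a symmetry of $U$. For every $\bc$ we construct an antilinear automorphism $\Psi_\bc$ of $U$ which agrees with the usual bar involution on $H$. For $U=\uqg$ and $Y_i=T_{w_X}(E_{\tau(i)})$ it is given by
\begin{equation}\label{eq:Psi-KM}
\begin{gathered}
 \Psi_\bc(F_i)=c_iT_{w_X}(E_{\tau(i)})K_i^{-1},\qquad
 \Psi_\bc(E_i)=c_i^{-1}K_iT_{w_X}(F_{\tau(i)}),\\
 \Psi_\bc(K_\beta)=K_{w_X\tau(\beta)}
\end{gathered}
\end{equation}
for $i\in I\setminus X$. Relation \eqref{eq:cond} holds for all $i$ precisely when $\Psi_\bc^2=\id$. In this case $\Psi_\bc$ visibly fixes the elements $F_i+\Psi_\bc(F_i)$, which are the generators $B_i$ for $\bs=0$. To our knowledge this extension of the bar involution is new even in finite type. Related automorphisms are discussed in Remark \ref{rem:related}.

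The second result, Theorem \ref{thm:main}, identifies the nodes at which \eqref{eq:cond} is necessary. Call $i\in I\setminus X$ \emph{tied} if the Nichols algebra has a minimal relation of degree $\ge\alpha_i+\alpha_{\tau(i)}$. Assume that $B_{\bc,\bs}$ is flat, that is, has the expected size. We prove that
\begin{align*}
 \mbox{$B_{\bc,\bs}$ has a bar involution}\quad\Longleftrightarrow\quad
 \mbox{\eqref{eq:cond} holds for all tied $i$.}
\end{align*}
The algebras in \cite{BK15} are flat, and for $\uqg$ the nodes which are not tied are the isolated nodes fixed by $\tau$. Hence \cite[Theorem 3.11]{BK15} holds for all Cartan matrices. Flatness cannot be omitted, see Remark \ref{rem:nonflat}. However, the same equivalence holds unconditionally for the image of $B_{\bc,\bs}$ in a Heisenberg double. The key to necessity is Theorem \ref{thm:contraction}. It states that if two generators of a Nichols algebra occur in a minimal relation, then contracting them does not preserve the ideal of relations.

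The paper has two further sections. Section \ref{sec:skew} fixes conventions and constructs $\Psi_\bc$. In Subsection \ref{sec:QSP} we define $B_{\bc,\bs}$ and prove the first main result. Subsections \ref{sec:Fock} and \ref{sec:relations} use a Fock module to find out how the relations of $B_{\bc,\bs}$ depend on $\bc$. The second main result and examples follow in Subsection \ref{sec:existence}. The proof of Theorem \ref{thm:contraction}, which uses only Subsection \ref{sec:prelim}, is given in Subsection \ref{sec:proof}.

\section{Skew derivations and an antilinear automorphism}\label{sec:skew}
There is no braid group action on $U$ in general. In this section we construct $\Psi_\bc$ by means of skew derivations instead.

\subsection{Preliminaries}\label{sec:prelim}
The facts in this subsection are standard, see \cite[Sections 4, 5]{Hec10} and \cite{KY20}. Let $\field$ be a field of characteristic $0$ with an automorphism $\lambda\mapsto\overline\lambda$ of order two. The word antilinear refers to this automorphism. Let $I$ be a finite set and $Q=\bigoplus_{i\in I}\Z\alpha_i$. We write $\mu\ge\nu$ if $\mu-\nu$ has nonnegative coefficients. Fix a symmetric bicharacter $\chi:Q\times Q\to\field^\times$ and scalars $d_i\in\field^\times$ such that $q_{ij}=\chi(\alpha_i,\alpha_j)$ and $d_i$ satisfy
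\begin{align*}
 \overline{q_{ij}}=q_{ij}^{-1},\qquad \overline{d_i}=-d_i\qquad\mbox{for all $i,j\in I$.}
\end{align*}

Let $\cT$ be the free algebra on generators $x_i$ of degree $\alpha_i$, with augmentation ideal $\cT_+$. The degree of a homogeneous element $u$ of a $Q$-graded algebra is denoted by $|u|$. The length of a homogeneous element of $\cT$ is its total degree. Define linear maps $r_i,\lr{i}:\cT\to\cT$ by $r_i(x_j)=\lr{i}(x_j)=\delta_{ij}$ and
\begin{align*}
 r_i(uv)=\chi(\alpha_i,|v|)\,r_i(u)v+u\,r_i(v),\qquad
 \lr{i}(uv)=\lr{i}(u)v+\chi(\alpha_i,|u|)\,u\,\lr{i}(v).
\end{align*}
Every $r_i$ commutes with every $\lr{j}$. The Nichols ideal $\cI\subset\cT_+$ is spanned by the homogeneous elements of any length $n\ge1$ which are killed by all products $r_{i_1}\cdots r_{i_n}$. The maps $\lr{i}$ define the same ideal. Hence $\cI$ is stable under all $r_i$ and $\lr{i}$, and the Nichols algebra $\cT/\cI$ has the following property.
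\begin{enumerate}
 \item[(N)] An element of $\cT/\cI$ which is killed by all $r_i$, or by all $\lr{i}$, is a scalar.
\end{enumerate}
A \emph{minimal relation} is a homogeneous element of $\cI$ which does not lie in $\cT_+\cI+\cI\cT_+$. The minimal relations generate $\cI$.

The algebra $U$ is generated by the group algebra $U^0=\bigoplus_{\beta\in Q}\field K_\beta$ of $Q$ and elements $E_i,F_i$ for $i\in I$. With $K_i=K_{\alpha_i}$ the relations are
\begin{gather}
 K_\beta E_i=\chi(\beta,\alpha_i)E_iK_\beta,\quad F_iK_\beta=\chi(\beta,\alpha_i)K_\beta F_i,\quad
 [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{d_i},\label{eq:U1}\\
 p(E)=p(F)=0\qquad\mbox{for all $p\in\cI$.}\label{eq:U2}
\end{gather}
It is $Q$-graded with $|E_i|=\alpha_i=-|F_i|$. The subalgebras $U^+$ and $U^-$ generated by the $E_i$ and by the $F_i$ are copies of $\cT/\cI$, and $U\cong U^-\ot U^+\ot U^0$ by multiplication, in any order of the factors. Relations \eqref{eq:U1} alone imply, for polynomials $u$ in the $E_i$ and $f$ in the $F_i$, that
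\begin{align}\label{eq:comm}
 [u,F_i]=\frac{r_i(u)K_i-K_i^{-1}\lr{i}(u)}{d_i},\qquad
 [E_i,f]=\frac{K_i\,\lr{i}(f)-r_i(f)K_i^{-1}}{d_i}.
\end{align}
The algebra $U$ is a Hopf algebra with
\begin{align*}
 \kow(E_i)=E_i\ot1+K_i\ot E_i,\quad \kow(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad\kow(K_\beta)=K_\beta\ot K_\beta.
\end{align*}
For $u\in U^+_\nu$ the terms of $\kow(u)$ whose second, respectively first, factor has degree $\alpha_i$ are
\begin{align}\label{eq:r-cop}
 r_i(u)K_i\ot E_i\qquad\mbox{and}\qquad E_iK_{\nu-\alpha_i}\ot\lr{i}(u).
\end{align}
Let $\omega$ be the linear algebra automorphism of $U$ which exchanges $E_i$ and $F_i$ and inverts $K_\beta$. It reverses the coproduct. The bar involution $u\mapsto\overline u$ of $U$ is the antilinear algebra automorphism which fixes $E_i,F_i$ and inverts $K_\beta$.

Finally, there is a pairing $\langle\,,\rangle:U^-U^0\ot U^+U^0\to\field$ with $\langle F_i,E_j\rangle=-\delta_{ij}/d_i$, $\langle K_\beta,K_\gamma\rangle=\chi(\beta,\gamma)^{-1}$ and, in Sweedler notation,
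\begin{align*}
 \langle ff',u\rangle=\langle f,u_{(1)}\rangle\langle f',u_{(2)}\rangle,\qquad
 \langle f,uu'\rangle=\langle f_{(1)},u'\rangle\langle f_{(2)},u\rangle.
\end{align*}
Homogeneous elements pair to zero unless $|f|+|u|=0$. In $U$ one has
\begin{align}\label{eq:double}
 u_{(1)}f_{(1)}\langle f_{(2)},u_{(2)}\rangle=\langle f_{(1)},u_{(1)}\rangle f_{(2)}u_{(2)}.
\end{align}
For $\field=k(q)$, $\overline q=q^{-1}$, $q_{ij}=q^{(\alpha_i,\alpha_j)}$ and $d_i=q_i-q_i^{-1}$ one obtains the algebra $\uqg$ of \cite{BK15}, by \cite[33.1]{Lus94}.

\subsection{Compatible pairs}\label{sec:compatible}
Fix $X\subset I$. Let $\cM_X$ be the subalgebra generated by all $E_j,F_j,K_j^{\pm1}$ with $j\in X$, and set $\cM_X^\pm=\cM_X\cap U^\pm$. The left adjoint action on a homogeneous element $v$ satisfies
\begin{align*}
 \ad(E_j)(v)=E_jv-\chi(\alpha_j,|v|)vE_j,\qquad \ad(F_j)(v)=[F_j,v]K_j.
\end{align*}
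For $k\in I\setminus X$ define $V_k=\ad(\cM_X^+)(E_k)$.
\begin{lem}\label{lem:V}
Let $k\in I\setminus X$ and let $v\in V_k$ be homogeneous.
\begin{enumerate}
 \item One has $\kow(v)=v\ot1+v_{[-1]}\ot v_{[0]}$, where the last term stands for a sum with homogeneous $v_{[0]}\in V_k$ and $v_{[-1]}\in\cM_X^+K_{|v_{[0]}|}$.
 \item One has $r_l(v)=0$ for $l\neq k$ and $\lr{j}(v)\in V_k$ for $j\in X$. Moreover, $\lr{k}(v)=0$ unless $|v|=\alpha_k$.
 \item If $V_k$ is finite dimensional, then it has a largest degree $\beta_k$, and the component of this degree is spanned by one element $Y$. The elements $\lr{j_1}\cdots\lr{j_n}(Y)$ with $n\ge0$ and $j_1,\dots,j_n\in X$ span $V_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds for $E_k$. If it holds for $v$, then $\kow(\ad(E_j)(v))$ equals
\begin{align*}
 \ad(E_j)(v)\ot1+\big(E_jv_{[-1]}-\chi(\alpha_j,|v|)v_{[-1]}E_j\big)\ot v_{[0]}+K_jv_{[-1]}\ot\ad(E_j)(v_{[0]}).
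\end{align*}
This proves (1), and (2) follows by \eqref{eq:r-cop}. By (2) and \eqref{eq:comm} the element $\ad(F_j)(v)$ is a nonzero multiple of $\lr{j}(v)$ for $j\in X$. Thus $V_k$ is a graded $\ad(\cM_X)$-module. An element of minimal length in a nonzero graded submodule is killed by $\lr{l}$ for all $l\ne k$. By (N) and (2) it is a multiple of $E_k$, so the submodule is $V_k$. Now let $Y\ne0$ be homogeneous of maximal length. Then $\ad(E_j)(Y)=0$ for $j\in X$, and hence $V_k=\ad(\cM_X)(Y)=\ad(\cM_X^-)(Y)$. This gives (3).
\end{proof}
\begin{defi}
Let $\tau$ be an involution of the set $I\setminus X$. The pair $(X,\tau)$ is called compatible if all $V_k$ are finite dimensional and the endomorphism $\Theta$ of $Q$ given by
\begin{align*}
 \Theta(\alpha_j)=\alpha_j\quad\mbox{for $j\in X$},\qquad \Theta(\alpha_i)=-\beta_{\tau(i)}\quad\mbox{for $i\in I\setminus X$}
\end{align*}
is an involution which preserves $\chi$.
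\end{defi}
Suppose that $U=\uqg$, that $X$ is of finite type, and that $\tau$ is an involutive diagram automorphism which acts on $X$ as $-w_X$. Then the top component of $V_k$ is spanned by $T_{w_X}(E_k)$, see \cite[(4.4)]{Kol14}. Hence $(X,\tau)$ is compatible with $\Theta=-w_X\tau$. This includes the admissible pairs of \cite{BK15} and the generalized Satake diagrams of \cite{RV20}.

From now on $(X,\tau)$ is a compatible pair. We assume $d_i=d_{\tau(i)}$, which can be achieved by multiplying the $E_i$ by bar invariant scalars. Let $Q^\Theta$ be the fixed lattice of $\Theta$, let $U^0_\Theta$ be spanned by the $K_\beta$ with $\beta\in Q^\Theta$, and set
\begin{align*}
 H=\cM_XU^0_\Theta,\qquad H^+=\cM_X^+U^0_\Theta.
\end{align*}
The condition $\Theta^2=\id$ means that $\beta_i-\alpha_i=\beta_{\tau(i)}-\alpha_{\tau(i)}$. Hence $\alpha_{\tau(i)}-\alpha_i\in Q^\Theta$. Let $\hgt:Q\to\Z^{(I\setminus X)/\tau}$ be the homomorphism which kills $\alpha_j$ for $j\in X$ and sends every other $\alpha_i$ to the basis vector of its $\tau$-orbit. We order the target componentwise. As $\hgt\circ\Theta=-\hgt$, the kernel of $\hgt$ is $Q^\Theta$.

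For each $i\in I\setminus X$ fix a nonzero element $Y_i\in V_{\tau(i)}$ of degree $-\Theta(\alpha_i)$ and define
\begin{align*}
 \cZ_i=r_{\tau(i)}(Y_i)K_{\tau(i)}K_i^{-1}\in H^+.
\end{align*}
By (N) and Lemma \ref{lem:V}.(2) one has $\cZ_i\ne0$.

Let $R\subset U^+$ be the subalgebra generated by all $V_k$. For $j\in X$ it is killed by $r_j$ and stable under $\lr{j}$ and $\ad(E_j)$. For homogeneous $v\in R$ set $\hat v=vK_{\Theta(|v|)}$, and extend this notation linearly. In particular $\hat Y_i=Y_iK_i^{-1}$. For homogeneous $v,w\in R$, $j\in X$ and $l\in I$ the $\Theta$-invariance of $\chi$ gives
\begin{align}
 [E_j,\hat v]&=\ad(E_j)(v)K_{\Theta(|v|)},\label{eq:hatE}\\
 \chi(\Theta(|v|),\alpha_l)\,\hat vF_l-F_l\hat v&=[v,F_l]K_{\Theta(|v|)},\label{eq:hatF}\\
 \chi(\Theta(|v|),|w|)\,[\hat v,\omega(\hat w)]&=[v,\omega(w)]K_{\Theta(|v|-|w|)}.\label{eq:hathat}
\end{align}
For $l\in X$ the right hand side of \eqref{eq:hatF} is a nonzero multiple of $\widehat{\lr{l}(v)}$. Let $G$ be the subalgebra generated by the $F_j$ for $j\in X$ and the $\hat Y_i$ for $i\in I\setminus X$. By Lemma \ref{lem:V}.(3) it follows that $G=\cM_X^-\hat R$.
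\begin{lem}\label{lem:centralizer}
An element of $G$ which commutes with $\omega(G)$ is a scalar.
\end{lem}
\begin{proof}
We may assume that the element $g$ is homogeneous. Write $g=\sum_nm_n\hat v_n$ with $m_n\in\cM_X^-$ and a homogeneous basis $\{v_n\}$ of $R$. For $j\in X$, Equations \eqref{eq:comm} and \eqref{eq:hatE} give
\begin{align*}
 0=[E_j,g]\in d_j^{-1}K_j\sum_n\lr{j}(m_n)\hat v_n+K_j^{-1}G.
\end{align*}
The triangular decomposition shows that $K_jG\cap K_j^{-1}G=0$. Hence $\lr{j}(m_n)=0$ for all $j\in X$, and the $m_n$ are scalars by (N). Thus $g=\hat v$ with $v\in R$. For $k\in I\setminus X$ the element $\hat v$ commutes with $\omega(\hat E_k)\in\omega(G)$. By \eqref{eq:hathat} and \eqref{eq:comm} this implies $r_k(v)=0$. As also $r_j(v)=0$ for $j\in X$, the element $v$ is a scalar.
\end{proof}
\begin{lem}\label{lem:YY}
There exist $z_i\in\field^\times$ such that for all $i,l\in I\setminus X$ one has
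\begin{align*}
 [\hat Y_i,\omega(\hat Y_l)]=\delta_{il}z_i\big(K_{-\Theta(\alpha_i)}-K_{\Theta(\alpha_i)}\big).
\end{align*}
\end{lem}
\begin{proof}
Write $Y=Y_l$, so that $\kow(\omega(Y))=1\ot\omega(Y)+\omega(Y_{[0]})\ot\omega(Y_{[-1]})$. Let $v\in V_k$ be homogeneous. After omitting the terms which vanish for degree reasons, \eqref{eq:double} reads
\begin{align*}
 v\,\omega(Y)+v_{[-1]}\langle\omega(Y),v_{[0]}\rangle=\omega(Y)v+\langle\omega(Y_{[0]}),v\rangle\,\omega(Y_{[-1]}).
\end{align*}
As $|Y|$ is the largest degree of $V_{\tau(l)}$, only $|v_{[0]}|=|v|$ contributes on the left. Hence
\begin{align}\label{eq:vY}
 [v,\omega(Y)]=\langle\omega(Y_{[0]}),v\rangle\,\omega(Y_{[-1]})-\langle\omega(Y),v\rangle K_{|Y|},
\end{align}
where the first term lies in $\cM_X^-K_{-|v|}$. For $v=Y_i$ the right hand side equals $\delta_{il}\langle\omega(Y),Y\rangle(K_{-|Y|}-K_{|Y|})$. By \eqref{eq:hathat} this proves the formula with some $z_i\in\field$. By \eqref{eq:hatE} the element $\hat Y_i$ commutes with $E_j$ for $j\in X$. If $z_i=0$, then it commutes with all generators of $\omega(G)$, contradicting Lemma \ref{lem:centralizer}.
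\end{proof}

\subsection{The automorphism $\Psi_\bc$}
Let $\bc=(c_i)\in(\field^\times)^{I\setminus X}$ and set $y_i=c_iY_iK_i^{-1}$. For $k=\tau(i)$, Equation \eqref{eq:hatF} becomes
\begin{align}\label{eq:key}
 y_iF_k-q_{ik}F_ky_i=q_{ik}d_i^{-1}\big(c_i\cZ_i-e_iK_i^{-1}K_k^{-1}\big),\qquad e_i=c_i\,\lr{k}(Y_i)\in\field.
\end{align}
The scalars $e_i$ and $e_k$ are both nonzero if $\Theta(\alpha_i)=-\alpha_k$, and both zero otherwise.
\begin{thm}\label{thm:Psi}
There is an antilinear algebra automorphism $\Psi_\bc$ of $U$ which fixes $E_j$ and $F_j$ for $j\in X$ and satisfies
\begin{align*}
 \Psi_\bc(K_\beta)=K_{-\Theta(\beta)},\qquad\Psi_\bc(F_i)=y_i,\qquad\Psi_\bc(E_i)=(c_id_iz_i)^{-1}\omega(\hat Y_i)
\end{align*}
for $\beta\in Q$ and $i\in I\setminus X$. One has $\Psi_\bc(y_i)=\kappa_iF_i$, where $\kappa_i\in\field^\times$ satisfies
\begin{align}\label{eq:kappa}
 \overline{c_i\cZ_i}=\kappa_i\,q_{i\tau(i)}\,c_{\tau(i)}\cZ_{\tau(i)}.
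\end{align}
The square $\Psi_\bc^2$ is the identity on $\cM_XU^0$ and multiplies $F_i$ by $\kappa_i$ and $E_{\tau(i)}$ by $\overline{\kappa_i}$.
\end{thm}
\begin{proof}
Let $E_l',F_l'$ for $l\in I$ be the proposed images of $E_l,F_l$. The $F_l'$ generate $G$, and $E_l'$ is a nonzero multiple of $\omega(F_l')$. The first two relations in \eqref{eq:U1} are respected because $\Theta$ preserves $\chi$. The third is respected by Lemma \ref{lem:YY} and because $[E_j,\hat Y_i]=0=[F_j,\omega(\hat Y_i)]$ for $j\in X$.

Let $p\in\cI$ be homogeneous, and let $\overline p$ be obtained by conjugating its coefficients. We show by induction on the length that $\overline p(F')=0$. By \eqref{eq:comm} and the induction hypothesis for $r_l(p)$ and $\lr{l}(p)$, the element $\overline p(F')\in G$ commutes with all $E_l'$. It has nonzero degree, so it vanishes by Lemma \ref{lem:centralizer}. Applying $\omega$ gives $\overline p(E')=0$. Hence \eqref{eq:U2} is respected, and $\Psi_\bc$ is a well-defined antilinear endomorphism. It maps $U_\beta$ to $U_{\Theta(\beta)}$ and agrees with the bar involution on $H$.

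Next we claim that $\Psi_\bc(V_k)\subset\omega(\hat V_{\tau(k)})$. This holds for the element $E_k$. If $v$ is homogeneous and $\Psi_\bc(v)=\omega(\hat w)$ with $|w|=-\Theta(|v|)$, then for $j\in X$ one has
\begin{align*}
 \Psi_\bc(\ad(E_j)(v))=\omega\big(F_j\hat w-\chi(|w|,\alpha_j)\hat wF_j\big)\in\field\,\omega\big(\widehat{\lr{j}(w)}\big)
\end{align*}
by \eqref{eq:hatF}. This proves the claim. As $\Psi_\bc(Y_i)$ has degree $-\alpha_i$, it is a multiple of $\omega(\hat E_i)=F_iK_{-\Theta(\alpha_i)}$. Therefore $\Psi_\bc(y_i)=\kappa_iF_i$ for some $\kappa_i\in\field$.

Let $\Phi$ be any antilinear endomorphism of $U$ which agrees with the bar involution on $H$ and satisfies $\Phi(F_k)=y_k$ and $\Phi(y_i)=\kappa F_i$, where $k=\tau(i)$ and $\kappa\in\field$. It maps the left hand side of \eqref{eq:key} to $-\kappa q_{ik}^{-1}(y_kF_i-q_{ik}F_iy_k)$. Using \eqref{eq:key} with $i$ and $k$ interchanged we obtain
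\begin{align}\label{eq:Phi}
 \overline{c_i\cZ_i}-\overline{e_i}\,\Phi(K_i^{-1}K_k^{-1})=\kappa\,q_{ik}\big(c_k\cZ_k-e_kK_i^{-1}K_k^{-1}\big).
\end{align}
For $\Phi=\Psi_\bc$ the terms containing $e_i$ and $e_k$ are multiples of elements $K_\gamma$ with $\gamma\notin Q^\Theta$, while the other terms lie in $H$. This proves \eqref{eq:kappa}, and hence $\kappa_i\ne0$. Finally, $\Psi_\bc^2$ fixes $\cM_XU^0$ pointwise and multiplies $F_i$ by $\kappa_i$ and $y_i$ by $\overline{\kappa_i}$. As $\hat E_{\tau(i)}\in\cM_X^-y_i\cM_X^-$, it multiplies $E_{\tau(i)}$ by $\overline{\kappa_i}$. In particular $\Psi_\bc$ is bijective.
\end{proof}
\begin{rema}
There always exist parameters which satisfy \eqref{eq:cond} for all $i\in I\setminus X$. Indeed, by \eqref{eq:kappa} one has $\overline{\cZ_i}=\lambda_iq_{i\tau(i)}\cZ_{\tau(i)}$ with $\lambda_i\in\field^\times$. Applying the bar involution again gives $\overline{\lambda_i}\lambda_{\tau(i)}=1$. Condition \eqref{eq:cond} reads $c_{\tau(i)}=\lambda_i\overline{c_i}$. If $\tau(i)\neq i$, then $c_i$ can be chosen freely. If $\tau(i)=i$, then a solution exists by Hilbert's Theorem 90.
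\end{rema}
\begin{rema}\label{rem:related}
Let $U=\uqg$ and $Y_i=T_{w_X}(E_{\tau(i)})$. Then $\omega(Y_i)$ is a multiple of $T_{w_X}(F_{\tau(i)})$ by \cite[37.2.4]{Lus94}, and the last relation in \eqref{eq:U1} determines the scalar in $\Psi_\bc(E_i)$. This gives \eqref{eq:Psi-KM}. On generators, the linear map $u\mapsto\Psi_\bc(\overline u)$ differs from the automorphism $\theta_q$ of \cite[Definition 4.3]{Kol14} by scalars and group-like factors. Automorphisms of this kind twist the universal K-matrices of \cite{AV22}. Anti-automorphisms of $\uqg$ which preserve the coideal subalgebra for suitable parameters appear in \cite[Proposition 4.6]{BW18b} and \cite{KY26}. For general $\chi$, the map $\Psi_\bc$ is a relative of Heckenberger's Lusztig isomorphisms \cite{Hec10}.
\end{rema}

\section{The bar involution for coideal subalgebras}
We first decide when a bar involution is induced by a graded automorphism of $U$. To decide when it exists at all, we then study the dependence of the relations on the parameters.

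\subsection{Quantum symmetric pairs}\label{sec:QSP}
Let $\bc\in(\field^\times)^{I\setminus X}$ and $\bs\in\field^{I\setminus X}$, where $s_i=0$ unless $\Theta(\alpha_i)=-\alpha_i$ and $\chi(\alpha_i,Q^\Theta)=1$. Define $B_{\bc,\bs}$ to be the subalgebra of $U$ generated by $H$ and the elements
\begin{align*}
 B_i=F_i+y_i+s_iK_i^{-1}\qquad\mbox{for $i\in I\setminus X$.}
\end{align*}
Set $B_j=F_j$ for $j\in X$. For $l\in I$, $j\in X$ and $\beta\in Q^\Theta$ one has
\begin{align}\label{eq:HB}
 B_lK_\beta=\chi(\beta,\alpha_l)K_\beta B_l,\qquad[E_j,B_l]=\delta_{jl}d_j^{-1}(K_j-K_j^{-1}).
\end{align}
In particular $B_lH^+\subset H^+B_l+H^+$. Lemma \ref{lem:V}.(1) gives
\begin{align}\label{eq:copB}
 \kow(B_l)\in B_l\ot K_l^{-1}+H^+\ot U,
\end{align}
so $B_{\bc,\bs}$ is a right coideal subalgebra. A \emph{bar involution} for $B_{\bc,\bs}$ is an antilinear algebra automorphism which agrees with the bar involution of $U$ on $H$ and fixes all $B_i$. If it exists, then it is unique and of order two.
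\begin{thm}\label{thm:extension}
The following are equivalent.
\begin{enumerate}
 \item The algebra $B_{\bc,\bs}$ has a bar involution which extends to an algebra automorphism $\Phi$ of $U$ with $\Phi(U_\beta)=U_{\Theta(\beta)}$ for all $\beta\in Q$.
 \item For all $i\in I\setminus X$, Relation \eqref{eq:cond} holds and $\overline{s_i}=\pm s_i$.
\end{enumerate}
In this case $\Phi$ can be chosen to be an involution. If $\overline{s_i}=s_i$ for all $i$, then one can take $\Phi=\Psi_\bc$.
\end{thm}
\begin{proof}
Assume (2). Then all $\kappa_i$ are $1$, so $\Psi_\bc$ exchanges $F_i$ and $y_i$. Let $\eta$ be the linear automorphism of $U$ which changes the signs of $E_i$ and $K_i$ whenever $\overline{s_i}=-s_i\ne0$ and fixes all other $E_l,F_l,K_l$. For such $i$ one has $\tau(i)=i$ and $y_i\in\field E_iK_i^{-1}$, and $\alpha_i$ does not occur in any element of $Q^\Theta$. Hence $\eta$ fixes $H$ and all $y_l$. As $\Psi_\bc(K_i)=K_i$ whenever $s_i\ne0$, the map $\Phi=\eta\circ\Psi_\bc$ fixes all $B_i$. Its square fixes $\cM_X$, $U^0$ and all $F_i,y_i$, which generate $U$.

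Assume (1). Comparing homogeneous components in $\Phi(B_i)=B_i$ gives
\begin{align*}
 \Phi(F_i)=y_i,\qquad\Phi(y_i)=F_i,\qquad\overline{s_i}\,\Phi(K_i^{-1})=s_iK_i^{-1}.
\end{align*}
Thus \eqref{eq:Phi} holds with $\kappa=1$ and $k=\tau(i)$. If $e_i=e_k=0$, then this is \eqref{eq:cond}. Otherwise $\overline{c_i\cZ_i}-q_{ik}c_k\cZ_k=\lambda K_iK_k^{-1}$ for some $\lambda\in\field$, and
\begin{align*}
 \overline{e_i}\,\Phi(K_i^{-1}K_k^{-1})=\lambda K_iK_k^{-1}+q_{ik}e_kK_i^{-1}K_k^{-1}.
\end{align*}
This element of $U^0$ is invertible in $U$, and hence in $U^0$ by the triangular decomposition. So it is a monomial, and $\lambda=0$. If $s_i\ne0$, then $k=i$ and $c_i\cZ_i=e_i$. In this case the last equation gives $\Phi(K_i^{-2})=K_i^{-2}$, whence $\overline{s_i}^{\,2}=s_i^2$.
\end{proof}

\subsection{The Fock module}\label{sec:Fock}
We adapt the Heisenberg double and its Fock module from \cite{KY20}, \cite{KY21}, \cite{KY26}. With respect to the decomposition $U=\bigoplus_{\nu,\gamma}U^-U^+_\nu K_\gamma$ define
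\begin{align*}
 P=\bigoplus_{\hgt(\nu+\gamma)\le0}U^-U^+_\nu K_\gamma,\qquad
 P_{<0}=\bigoplus_{\hgt(\nu+\gamma)<0}U^-U^+_\nu K_\gamma.
\end{align*}
Here $<$ means $\le$ and $\neq$. Let $N\supset P_{<0}$ be the sum of those summands of $P$ for which $\hgt(\gamma)<0$. Then
\begin{align*}
 P=\cA\oplus N\qquad\mbox{for the subalgebra }\cA=U^-H^+\cong H^+\ot U^-.
\end{align*}
Consider the elements $F_l$, $E_lK_l^{-1}$ for $l\in I$ and $K_\beta$ with $\hgt(\beta)\le0$. By \eqref{eq:comm}, multiplication by them on either side does not increase $\hgt(\nu+\gamma)$, and multiplication on the left does not increase $\hgt(\gamma)$. Hence they generate $P$ as an algebra, $N$ is a left ideal of $P$, and $P_{<0}$ is the two-sided ideal generated by the $K_\beta$ with $\hgt(\beta)<0$. Moreover, $NH\subset N$ and $\kow(P_{<0})\subset P_{<0}\ot U$. The formulas of Theorem \ref{thm:Psi} for $\Psi_\bc$ and $\Psi_\bc^2$ show that $\Psi_\bc$ maps $P$ onto $P$ and $P_{<0}$ onto $P_{<0}$.

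The algebra $B_{\bc,\bs}$ is contained in $P$. Let $B^\star_\bc$ denote its image in the Heisenberg double $P/P_{<0}$. This algebra contains $H$ and does not depend on $\bs$. Bar involutions for $B_\bc^\star$ are defined as for $B_{\bc,\bs}$.

We regard $\cA=P/N$ as a left $P$-module and write the action as $u\cdot a$. It commutes with right multiplication by $H$. The ideal $P_{<0}$ acts by zero, and $\cA$ acts by left multiplication.
\begin{lem}\label{lem:action}
Let $i,l\in I\setminus X$, $k=\tau(i)$ and $f\in U^-_{-\nu}$.
\begin{enumerate}
 \item There are $h_n\in H^+$ and operators $D_n$, independent of $f$ and $\bc$, such that
 \begin{align*}
  y_i\cdot f=q_{ik}d_i^{-1}c_i\cZ_i\,\lr{k}(f)+c_i\sum_nh_nD_n(f).
 \end{align*}
 Each $D_n$ is a product of at least two maps $\lr{m}$, one of which is $\lr{k}$.
 \item The element $t_i=y_i\cdot\omega(Y_i)$ lies in $U^0_\Theta$, and
 \begin{align*}
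  y_i\cdot\big(f\omega(Y_l)\big)=(y_i\cdot f)\,\omega(Y_l)+\delta_{il}\,\chi(\alpha_i,\nu)ft_i.
 \end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $Y=Y_i$, so that $y_i=c_i\chi(\alpha_i,|Y|)K_i^{-1}Y$. Take $u=Y$ in \eqref{eq:double} and multiply by $K_i^{-1}$ on the left. The right hand side then lies in $N$. Hence
\begin{align*}
 y_i\cdot f=-c_i\chi(\alpha_i,|Y|)\,K_i^{-1}Y_{[-1]}\,D_{Y_{[0]}}(f),\qquad\mbox{where }D_u(f)=f_{(1)}\langle f_{(2)},u\rangle.
\end{align*}
One has $K_i^{-1}Y_{[-1]}\in H^+$, $D_{uu'}=D_{u'}D_u$ and $D_{E_m}=-d_m^{-1}\,\lr{m}$. The term with $|Y_{[0]}|=\alpha_k$ is given by \eqref{eq:r-cop} and yields the first summand.

(2) Let $v\in V_k$ be homogeneous. The element $[v,F_m]K_{\Theta(|v|)}$ is a multiple of $\widehat{\lr{m}(v)}$ if $m\in X$, and it lies in $\cA+P_{<0}$ otherwise. By \eqref{eq:hatF} and induction on the length of $f$ we get
\begin{align*}
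 \hat vf\in\hat v\cdot f+\chi(\Theta(|v|),\nu)^{-1}f\hat v+\sum_{w\in V_k,\,|w|<|v|}U^-\hat w+P_{<0}.
\end{align*}
By \eqref{eq:vY}, for homogeneous $w\in V_k$ the element $\hat w\cdot\omega(Y_l)$ is a multiple of $\langle\omega(Y_l),w\rangle K_{|Y_l|+\Theta(|w|)}$. So it lies in $U^0_\Theta$, and it vanishes unless $l=i$ and $|w|=|Y_i|$. Now take $v=c_iY_i$ and let both sides act on $\omega(Y_l)$.
\end{proof}
The next result extends \cite[Theorem B]{KY20} from $X=\emptyset$ to all compatible pairs.
\begin{prop}\label{prop:separating}
One has $B_{\bc,\bs}\cap N=B_{\bc,\bs}\cap P_{<0}$.
\end{prop}
\begin{proof}
For $l\in I\setminus X$ define a linear map $\rho_l:\cA\to\cA$ by
\begin{align*}
 \rho_l(hf)=h\big(f\omega(Y_l)+r_l(f)t_l\big)\qquad\mbox{for $h\in H^+$, $f\in U^-$.}
\end{align*}
Let $f\in U^-_{-\nu}$. The skew derivation property, Lemma \ref{lem:action}, and the fact that $r_l$ commutes with all $\lr{m}$ give
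\begin{align*}
 \rho_l(F_mf)-F_m\rho_l(f)&=\delta_{lm}\,\chi(\alpha_l,\nu)ft_l&&\mbox{for $m\in I$,}\\
 \rho_l(y_m\cdot f)-y_m\cdot\rho_l(f)&=-\delta_{lm}\,\chi(\alpha_l,\nu)ft_l&&\mbox{for $m\in I\setminus X$.}
\end{align*}
Hence $\rho_l(B_m\cdot f)=B_m\cdot\rho_l(f)$ for all $m\in I$. As $\rho_l$ is left $H^+$-linear, \eqref{eq:HB} implies that $\rho_l$ commutes with the action of $B_{\bc,\bs}$ on all of $\cA$.

Let $b\in B_{\bc,\bs}\cap N$. The kernel of $b$ on $\cA$ contains $1$ and is stable under all $\rho_l$ and under right multiplication by $H$. The algebra $\cA$ is generated by $H$ and the $\omega(Y_l)$, because $\hat E_{\tau(l)}\in\cM_X^-\hat Y_l\cM_X^-$ implies $F_{\tau(l)}\in H\omega(Y_l)H$. Grade $\cA$ by the number of factors $F_k$ with $k\notin X$. Then $\rho_l$ is right multiplication by $\omega(Y_l)$ plus a map which lowers the degree. By induction on the degree we obtain $b\cdot\cA=0$.

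Modulo $P_{<0}$ write $b=\sum_na_nK_{-|u_n|}u_n$, where $\{u_n\}$ is a homogeneous basis of $U^+$ and $a_n\in U^-U^0_\Theta$. Suppose that some $a_n$ is nonzero, and let $\nu$ be minimal among the corresponding degrees $|u_n|$. Let $\{f_m\}$ be a basis of $U^-_{-\nu}$. We evaluate $b\cdot f_m$ in the quotient module $\cA/\sum_{j\in X}\cA E_j\cong U^-U^0_\Theta$. Only terms with $|u_n|\le\nu$ can contribute, so
\begin{align*}
 \sum_{|u_n|=\nu}a_nM_{nm}=0\quad\mbox{for all $m$,}\qquad\mbox{where $M_{nm}$ is the class of $K_{-\nu}u_n\cdot f_m$.}
\end{align*}
By \eqref{eq:comm}, for a monomial $u=E_{l_1}\cdots E_{l_s}$ of degree $\nu$ and $f\in U^-_{-\nu}$, the class of $K_{-\nu}u\cdot f$ is a polynomial in the $K_j^{-2}$ for $j\in X$. Its constant term is a nonzero multiple of $\lr{l_1}\cdots\lr{l_s}(f)$. By (N) the constant terms of the square matrix $(M_{nm})$ therefore form an invertible matrix. Hence $\det(M_{nm})$ is a nonzero element of the domain $U^0_\Theta$. This forces $a_n=0$ for all $n$ with $|u_n|=\nu$, a contradiction. Thus $b\in P_{<0}$.
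\end{proof}
For a word $J=(j_1,\dots,j_n)$ in $I$ set $\wght(J)=\sum_m\alpha_{j_m}$, $F_J=F_{j_1}\cdots F_{j_n}$ and $B_J=B_{j_1}\cdots B_{j_n}$. Fix a set $\cJ$ of words such that $\{F_J\,|\,J\in\cJ\}$ is a basis of $U^-$. Lemma \ref{lem:action}.(1) and \eqref{eq:HB} give, for every word $J$,
\begin{align}\label{eq:triangular}
 B_J\cdot1\in F_J+\sum_{\nu<\wght(J)}H^+U^-_{-\nu}.
\end{align}
Together with Proposition \ref{prop:separating} this has the following consequence.
\begin{cor}\label{cor:basis}
The map $B^\star_\bc\to\cA$, $b\mapsto b\cdot1$, is bijective, and $\{B_J\,|\,J\in\cJ\}$ is a basis of the left $H^+$-module $B^\star_\bc$.
\end{cor}
We call $B_{\bc,\bs}$ \emph{flat} if it is spanned by $\{B_J\,|\,J\in\cJ\}$ as a left $H^+$-module. By the corollary this holds if and only if $B_{\bc,\bs}\to B^\star_\bc$ is an isomorphism. The algebras considered in \cite{BK15} are flat by \cite[Proposition 6.2]{Kol14}. For new examples we use the following test. It rests on Letzter's coproduct argument \cite[Section 7]{Let02}, compare \cite[Theorem A]{KY20}. Let $B_{<n}\subset B_{\bc,\bs}$ be the sum of all $H^+B_J$ for words $J$ of length less than $n$. Let $Q_B\subset Q$ be the subgroup generated by all $\alpha_i-\Theta(\alpha_i)$ and by the $\alpha_i$ with $s_i\ne0$.
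\begin{prop}\label{prop:flat}
Assume that $\cI$ has a set of homogeneous generators such that every generator $p$, of length $n$ say, satisfies $|p|\notin Q_B$ or $p(B)\in B_{<n}$. Then $B_{\bc,\bs}$ is flat.
\end{prop}
\begin{proof}
It suffices to show that $p(B)\in B_{<n}$ for all generators, which we do by induction on $n$. By the induction hypothesis $B_{<n}$ lies in the $H^+$-span of the $B_J$ with $J\in\cJ$. Hence $B_{<n}\cap P_{<0}=0$. Let $p$ be a generator of length $n$ and degree $\mu\notin Q_B$. By \eqref{eq:triangular} there is $b\in p(B)+B_{<n}$ with $b\cdot1=0$, and $b\in P_{<0}$ by Proposition \ref{prop:separating}. By \eqref{eq:copB} the element $\kow(b)-b\ot K_{-\mu}$ lies in $(B_{<n}\cap P_{<0})\ot U=0$. Applying the counit to the first factor gives $p(B)\in\field K_{-\mu}+B_{<n}$. All $B_l$ are homogeneous for the grading of $U$ by $Q/Q_B$. Taking the component of degree $-\mu$ we obtain $p(B)\in B_{<n}$.
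\end{proof}

\subsection{Relations and parameters}\label{sec:relations}
For $i,k\in I$, possibly equal, define a linear map $\Lambda_{ik}:\cT\to\cT$ on monomials $w$ by
\begin{align}\label{eq:Lambda}
 \Lambda_{ik}(w)=\sum_{w=w_1x_iw_2x_kw_3}\chi(\alpha_k-\alpha_i,|w_1|)\,\chi(\alpha_k,|w_2|)\,w_1w_2w_3.
\end{align}
The sum runs over all such factorizations of $w$. Equivalently, $\Lambda_{ik}(1)=0$ and
\begin{align}\label{eq:Lambda-rec}
 \Lambda_{ik}(x_mu)=\chi(\alpha_k-\alpha_i,\alpha_m)\,x_m\Lambda_{ik}(u)+\delta_{im}\,\lr{k}(u).
\end{align}
The following theorem is proved in Subsection \ref{sec:proof}.
\begin{thm}\label{thm:contraction}
If there is a minimal relation of degree $\ge\alpha_i+\alpha_k$, then $\Lambda_{ik}(\cI)\not\subset\cI$.
\end{thm}
The maps $\Lambda_{i\tau(i)}$ describe the first correction term in the relations of $B_\bc^\star$. Let $\cA_{\le n}$ be the sum of all $H^+F_J$ for words $J$ of length at most $n$.
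\begin{lem}\label{lem:first-order}
Let $p\in\cT$ be homogeneous of length $n$. Then
\begin{align*}
 p(B)\cdot1\in p(F)+\sum_{i\in I\setminus X}q_{i\tau(i)}d_i^{-1}c_i\cZ_i\,\Lambda_{i\tau(i)}(p)(F)+\cA_{\le n-3}.
\end{align*}
Moreover, $p(B)\cdot1$ depends only on those $c_i$ for which $\alpha_i+\alpha_{\tau(i)}\le|p|$.
\end{lem}
\begin{proof}
We use induction on $n$ and may assume that $p=x_mu$. Apply $B_m$ to the formula for $u(B)\cdot1$. By Lemma \ref{lem:action}.(1), modulo $\cA_{\le n-3}$ the element $B_m\cdot u(F)$ equals $p(F)$, plus $q_{m\tau(m)}d_m^{-1}c_m\cZ_m\,\lr{\tau(m)}(u)(F)$ if $m\notin X$. For $f\in U^-$ of length $n-3$, Relations \eqref{eq:HB} give
\begin{align*}
 B_m\cdot(\cZ_if)\in\chi(\alpha_{\tau(i)}-\alpha_i,\alpha_m)\,\cZ_iF_mf+\cA_{\le n-3}.
\end{align*}
Also $B_m\cdot\cA_{\le n-4}\subset\cA_{\le n-3}$. The first statement now follows from \eqref{eq:Lambda-rec}. By \eqref{eq:triangular} and Lemma \ref{lem:action}.(1) the element $y_m$ kills $u(B)\cdot1$ unless $\alpha_{\tau(m)}\le|u|$. This proves the second statement.
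\end{proof}
\begin{defi}
A node $i\in I\setminus X$ is called tied if there is a minimal relation of degree $\ge\alpha_i+\alpha_{\tau(i)}$.
\end{defi}
The set of tied nodes is stable under $\tau$. For a second family of parameters $\bc'$ we denote the corresponding elements by $y_i'$ and $B_i'$.
\begin{thm}\label{thm:rigid}
There is a linear algebra isomorphism $B^\star_\bc\to B^\star_{\bc'}$ which is the identity on $H$ and maps each $B_i$ to $B_i'$ if and only if $c_i=c_i'$ for all tied $i$.
\end{thm}
\begin{proof}
Let $p\in\cI$ be homogeneous of length $n$. By Corollary \ref{cor:basis} there is a unique relation
\begin{align}\label{eq:deformed}
 p(B)=\sum_{J\in\cJ}h_{p,J}(\bc)B_J\qquad\mbox{in $B^\star_\bc$, with $h_{p,J}(\bc)\in H^+$.}
\end{align}
Its coefficients are found by expanding $p(B)\cdot1$ in the basis $\{B_J\cdot1\}$. As $p(F)=0$, Equation \eqref{eq:triangular} and Lemma \ref{lem:first-order} show that only words of length at most $n-2$ and weight $\le|p|$ occur. They also show that the coefficients depend only on the $c_i$ with $\alpha_i+\alpha_{\tau(i)}\le|p|$.

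Consider the algebra generated over $H^+$ by symbols $B_l$ for $l\in I$, subject to \eqref{eq:HB} and to \eqref{eq:deformed} for all minimal relations $p$. By induction on the length of words it is spanned over $H^+$ by the $B_J$ with $J\in\cJ$. So it is $B^\star_\bc$ by Corollary \ref{cor:basis}. This presentation involves $c_i$ only for tied $i$, which proves one implication.

Conversely, assume that the isomorphism exists. Then $h_{p,J}(\bc)=h_{p,J}(\bc')$ for all $p$ and $J$. The coefficients for words of length $n-2$ are given by Lemma \ref{lem:first-order}, and hence
\begin{align*}
 \sum_{i\in I\setminus X}q_{i\tau(i)}d_i^{-1}(c_i-c_i')\,\cZ_i\,\Lambda_{i\tau(i)}(p)(F)=0.
\end{align*}
Summands from different $\tau$-orbits have different degrees in the factor $U^-$. The summands for $i$ and $\tau(i)\ne i$ have the different group-like factors $K_{\pm(\alpha_{\tau(i)}-\alpha_i)}$. Thus each summand vanishes. As $\cZ_i\ne0$ we get $(c_i-c_i')\Lambda_{i\tau(i)}(\cI)\subset\cI$. If $i$ is tied, then $c_i=c_i'$ by Theorem \ref{thm:contraction}.
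\end{proof}

\subsection{The existence criterion}\label{sec:existence}
We can now combine Theorems \ref{thm:Psi} and \ref{thm:rigid}.
\begin{thm}\label{thm:main}
Let $(X,\tau)$ be a compatible pair and $\bc\in(\field^\times)^{I\setminus X}$. The following are equivalent.
\begin{enumerate}
 \item The algebra $B^\star_\bc$ has a bar involution.
 \item The relation $\overline{c_i\cZ_i}=q_{i\tau(i)}c_{\tau(i)}\cZ_{\tau(i)}$ holds for every tied $i\in I\setminus X$.
\end{enumerate}
If $B_{\bc,\bs}$ is flat, then they are also equivalent to the following statement.
\begin{enumerate}
 \item[(3)] The algebra $B_{\bc,\bs}$ has a bar involution.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:kappa} there is a unique $\bc'\in(\field^\times)^{I\setminus X}$ with
\begin{align*}
 \overline{c_i\cZ_i}=q_{i\tau(i)}c'_{\tau(i)}\cZ_{\tau(i)}\qquad\mbox{for all $i\in I\setminus X$.}
\end{align*}
Theorem \ref{thm:Psi}, applied to $\bc'$, gives $\Psi_{\bc'}(y_i')=(\overline{c_i'}/\overline{c_i})F_i$. Hence $\Psi_{\bc'}(y_i)=F_i$ and
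\begin{align*}
 \Psi_{\bc'}(F_i+y_i)=F_i+y_i'.
\end{align*}
As $\Psi_{\bc'}$ preserves $P$ and $P_{<0}$, it induces an antilinear isomorphism $B^\star_\bc\to B^\star_{\bc'}$. This isomorphism agrees with the bar involution on $H$ and maps $B_i$ to $B_i'$. Composition with it turns a bar involution for $B_\bc^\star$ into an isomorphism as in Theorem \ref{thm:rigid}, and conversely. So (1) holds if and only if $c_i=c_i'$ for all tied $i$, which is (2). In the flat case $B_{\bc,\bs}\cong B^\star_\bc$.
\end{proof}
In the Kac-Moody case the theorem takes the following form. The sufficiency of \eqref{eq:cond-KM} for the existence of a bar involution is due to Kolb \cite{Kol22}.
\begin{cor}\label{cor:KM}
Let $\gfrak$ be any symmetrizable Kac-Moody algebra, let $(X,\tau)$ be a generalized Satake diagram, and let $Y_i=T_{w_X}(E_{\tau(i)})$. A flat algebra $B_{\bc,\bs}\subset\uqg$ has a bar involution if and only if
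\begin{align}\label{eq:cond-KM}
 \overline{c_i}=(-1)^{2\alpha_i(\rho_X^\vee)}q^{(\alpha_i,2\rho_X-\Theta(\alpha_i))}c_{\tau(i)}
\end{align}
for all $i\in I\setminus X$ such that $\tau(i)\ne i$ or $a_{ij}\neq0$ for some $j\neq i$. Here $\rho_X$ and $\rho_X^\vee$ are the half sums of the positive roots and coroots for $X$. If \eqref{eq:cond-KM} and $\overline{s_i}=s_i$ hold for all $i\in I\setminus X$, then the bar involution is the restriction of the involution \eqref{eq:Psi-KM} of $\uqg$.
\end{cor}
\begin{proof}
The ideal $\cI$ is generated by the quantum Serre elements \cite[33.1.5]{Lus94}. None of their degrees $(1-a_{ij})\alpha_i+\alpha_j$ is strictly smaller than another. Hence these are the degrees of the minimal relations, and the tied nodes are those in the statement. By \cite[Corollary 2.10]{BK15} and \cite[Theorem 4.1]{BW21}, see also \cite{Kol22}, one has
\begin{align*}
 \overline{\cZ_i}=(-1)^{2\alpha_i(\rho_X^\vee)}q^{(\alpha_i,\alpha_i-w_X(\alpha_i)-2\rho_X)}\cZ_{\tau(i)}.
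\end{align*}
As $w_X(\alpha_i)-\alpha_i+\alpha_{\tau(i)}=-\Theta(\alpha_i)$, this turns \eqref{eq:cond} into \eqref{eq:cond-KM}. Now apply Theorems \ref{thm:main} and \ref{thm:extension}.
\end{proof}
\begin{eg}
Let $q_{ij}=q^{(\alpha_i,\alpha_j)}$ for an integral symmetrizable Borcherds-Cartan matrix with even diagonal. Then $\cI$ is generated by the Serre elements for real $i$ and by the commutators $[x_i,x_j]$ for $a_{ij}=0$, see \cite{KT97}. Let $X$ be a set of real nodes of finite type, and let $\tau$ be an involutive diagram automorphism which preserves the form and acts on $X$ as $-w_X$. As before, $(X,\tau)$ is compatible with $\Theta=-w_X\tau$. Take $\bs=0$, and take $Y_i=E_{\tau(i)}$ whenever $\Theta(\alpha_i)=-\alpha_{\tau(i)}$.

Comparison of coefficients shows that the degree $m\alpha_i+\alpha_j$ of a generator lies in $Q_B$ in only two cases. Either $j\in X$, $a_{ij}=-1$ and $\Theta(\alpha_i)=-\alpha_i-\alpha_j$, or $j=\tau(i)$, $a_{ij}=0$ and $\Theta(\alpha_i)=-\alpha_j$. Exclude the first case as in \cite{RV20}, and require $c_i=c_j$ in the second. In the second case $[y_i,y_j]=\Psi_\bc([F_i,F_j])=0$, so $[B_i,B_j]\in H^+$ by \eqref{eq:key}. Hence $B_{\bc,0}$ is flat by Proposition \ref{prop:flat}. A real node is tied under the same condition as in Corollary \ref{cor:KM}. An imaginary node $i$ is tied if and only if $\tau(i)\neq i$ and $a_{i\tau(i)}=0$. At all other imaginary nodes the existence of a bar involution imposes no condition on $c_i$.
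\end{eg}
\begin{eg}
Consider $\mathfrak{sl}(m|n)$ with $\ell=m+n\ge5$ and simple roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ of parity $p_i$, and let $q_{ij}=(-1)^{p_ip_j}q^{(\alpha_i,\alpha_j)}$. Let $X=\{2,\dots,\ell-2\}$ and $\tau(1)=\ell-1$. Then $\Theta$ exchanges $\varepsilon_1$ and $\varepsilon_\ell$. The pair $(X,\tau)$ is compatible if these two have the same parity. The other parities are arbitrary, so $X$ may contain odd isotropic nodes. Each of Yamane's generators of $\cI$ involves at most three nodes \cite{Yam94}, so none has its degree in $Q_B=\Z(\varepsilon_1-\varepsilon_\ell)$. Hence $B_{\bc,0}$ is flat. As $x_1$ and $x_{\ell-1}$ commute up to sign, both nodes outside $X$ are tied, and a bar involution exists if and only if \eqref{eq:cond} holds.

In contrast, consider $\mathfrak{sl}(2|1)$ with two odd nodes exchanged by $\tau$. Here $\cI$ is generated by $x_1^2$ and $x_2^2$, the algebra $B_{\bc,0}$ is flat, and no node is tied. So a bar involution exists for all $\bc$, although $\tau(1)\ne1$.
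\end{eg}
\begin{rema}\label{rem:nonflat}
Flatness is needed in Theorem \ref{thm:main}.(3). Let $I=\{1\}$, $X=\emptyset$, $q_{11}=-1$ and $Y_1=E_1$. The node is tied because $x_1^2\in\cI$. By \eqref{eq:key} one has $B_1^2=-c_1d_1^{-1}(1-K_1^{-2})$. So $B_{\bc,0}$ is a polynomial ring in $B_1$ and has a bar involution for every $c_1$. For algebras which are not flat, Theorem \ref{thm:extension} still describes the bar involutions with a graded extension to $U$, but we do not classify the others.
\end{rema}

\subsection{Proof of Theorem \ref{thm:contraction}}\label{sec:proof}
The proof is by polarization. Let $I'=I\sqcup\{a,b\}$, and let $\pi:I'\to I$ extend the identity of $I$ by $\pi(a)=i$ and $\pi(b)=k$. Let $\cT'\supset\cT$ and $\cI'\supset\cI$ be the free algebra and the Nichols ideal for the matrix $(q_{\pi(l)\pi(m)})_{l,m\in I'}$. We call $x_a$ and $x_b$ the new letters. Define algebra homomorphisms
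\begin{align*}
 \pi:\cT'\to\cT,\quad x_m\mapsto x_{\pi(m)},\qquad\qquad
 \varphi:\cT\to\cT',\quad x_l\mapsto\sum_{\pi(m)=l}x_m.
\end{align*}
They satisfy $r_m\varphi=\varphi\,r_{\pi(m)}$, $\lr{m}\,\varphi=\varphi\,\lr{\pi(m)}$ and $r_l\pi=\pi\sum_{\pi(m)=l}r_m$. Hence $\varphi(\cI)\subset\cI'$ and $\pi(\cI')\subset\cI$. For $p\in\cT$ let $p'$ be the part of $\varphi(p)$ in which each new letter occurs exactly once. If $p\in\cI$, then $p'\in\cI'$. If $p$ has degree $\sum_l\mu_l\alpha_l$, then
\begin{align}\label{eq:depolarize}
 \pi(p')=\mu_i(\mu_k-\delta_{ik})\,p.
\end{align}

Let $\cK\subset\cI'$ be the ideal generated by the homogeneous elements of $\cI'$ which have total degree at most one in the new letters. It is stable under all skew derivations, so these act on $S=\cT'/\cK$. In total degree at most one in the new letters, $S$ agrees with $\cT'/\cI'$, and hence (N) applies there. The part of $S$ in which each new letter occurs once is a direct sum
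\begin{align*}
 S^{ab}\oplus S^{ba},
\end{align*}
where $S^{ab}$ is spanned by the monomials with $x_a$ to the left of $x_b$, and $S^{ba}$ by the others. Indeed, no generator of $\cK$ contains both new letters. So the corresponding part of $\cK$ is spanned by elements in which the new letters appear in a fixed order.
\begin{lem}\label{lem:ordered}
Let $u$ be a homogeneous element of $S^{ab}$ or of $S^{ba}$. If $r_l(u)=0$ for all $l\in I\cup\{a\}$, then $u=0$.
\end{lem}
\begin{proof}
Let $W\subset S$ be the smallest graded subspace which contains $x_b$ and is stable under $w\mapsto x_mw-\chi(\alpha_m,|w|)wx_m$ for all $m\in I$. By induction, $r_l(W)=0$ for all $l\in I\cup\{a\}$. Let $S_a$ be the part of $S$ with one letter $x_a$ and no letter $x_b$. In $S$ one has $x_b\cT\subset\cT W$ and $\cT x_b\subset W\cT$. Hence $S^{ab}=S_aW$ and $S^{ba}=WS_a$.

Suppose that $u\ne0$. Write $u=\sum_nu_nw_n$ or $u=\sum_nw_nu_n$, with linearly independent homogeneous $w_n\in W$ and nonzero homogeneous $u_n\in S_a$. Let $u_1$ have maximal length among the $u_n$. By (N) there is a nonempty product $D$ of maps $r_l$ with $l\in I\cup\{a\}$ such that $D(u_1)$ is a nonzero scalar. Then all $D(u_n)$ are scalars. As the factors of $D$ kill $W$, one has $D(u)=\sum_n\lambda_nD(u_n)w_n$ with $\lambda_n\in\field^\times$. Thus $D(u)\neq0$, contrary to the assumption.
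\end{proof}
Now assume that $\Lambda_{ik}(\cI)\subset\cI$. We claim that $p'\in\cK$ for every homogeneous $p\in\cI$, and we prove this by induction on the length of $p$. Write the image of $p'$ in $S$ as $u+v$ with $u\in S^{ab}$ and $v\in S^{ba}$. For $l\in I$ the elements $r_l(p')=r_l(p)'$ and $\lr{l}(p')=\lr{l}(p)'$ lie in $\cK$ by the induction hypothesis. As $r_l$ and $\lr{l}$ preserve $S^{ab}$ and $S^{ba}$, it follows that
\begin{align}\label{eq:singular}
 r_l(u)=\lr{l}(u)=r_l(v)=0\qquad\mbox{for all $l\in I$.}
\end{align}
For monomials $w_1,w_2,w_3\in\cT$ one has
\begin{align*}
 \lr{b}\,r_a(w_1x_aw_2x_bw_3)=\chi(\alpha_i,|w_2|+\alpha_k+|w_3|)\,\chi(\alpha_k,|w_1|+|w_2|)\,w_1w_2w_3.
\end{align*}
Comparison with \eqref{eq:Lambda} shows that
\begin{align*}
 \lr{b}\,r_a(u)=\chi(\alpha_i,|p|-\alpha_i)\,\Lambda_{ik}(p)=0\qquad\mbox{in $S$.}
\end{align*}
Moreover, $\lr{l}\,r_a(u)=r_a\,\lr{l}(u)=0$ for $l\in I$ by \eqref{eq:singular}. The element $r_a(u)$ contains $x_b$ once and does not contain $x_a$. So it vanishes by (N). By \eqref{eq:singular} and Lemma \ref{lem:ordered} we get $u=0$. Next, $r_a(p')$ lies in $\cI'$ and has degree one in the new letters, so it lies in $\cK$. Hence $r_a(v)=0$, and Lemma \ref{lem:ordered} gives $v=0$. This proves the claim.

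By the claim, $p'$ is a linear combination of products $w_1gw_2$, where $g\in\cI'$ has degree at most one in the new letters and $w_1,w_2$ are monomials. As $p'$ has degree two in the new letters, $w_1w_2\ne1$ in each product. Therefore $\pi(p')\in\cT_+\cI+\cI\cT_+$. If $|p|\ge\alpha_i+\alpha_k$, then the scalar in \eqref{eq:depolarize} is nonzero, since $\field$ has characteristic $0$. So $p$ is not a minimal relation. This proves Theorem \ref{thm:contraction}.

\end{document}
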